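\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Tt}{\mathbb T}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\DD}{\mathcal D}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\sS}{\mathsf S}
\newcommand{\sC}{\mathsf C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}
\title[Lyapunov exponents under arbitrary noise]{Lyapunov exponents of billiards and standard maps under arbitrary additive noise}
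\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider random additive perturbations of convex billiards on surfaces of constant curvature, with no regularity assumption on the noise. For each $C^2$ table other than a geodesic disk, the maximal Lyapunov exponent is positive almost everywhere unless the noise is carried by a coset of a finite group depending only on the table. This covers all noises with infinite support and all sufficiently small non-deterministic ones. For smooth tables and noise whose support comes near the origin, rotational symmetries of the table are the only possible obstruction to a positive mean exponent. For smooth tables and centered noise of size $\eps$, the mean exponent is at least $c\eps^{2/3}$, and ellipses attain this order. For the standard map with any non-zero coupling, every non-deterministic noise gives a positive exponent almost everywhere.
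\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Positive Lyapunov exponents are hard to establish for a given conservative map, and become more accessible when the map is perturbed at random. The usual arguments require the noise to have a density, so that random orbits spread over the phase space. Here we ask how little randomness is enough, and how large an exponent it creates.

Let $g$ be a map of a flat torus $\Tt^2$ preserving the Haar probability measure $m$, and let $\nu$ be any Borel probability measure on $\Tt^2$. Set
\[
f_x(y)=g(y)+x,\qquad F^n_\omega=f_{\omega_{n-1}}\circ\dots\circ f_{\omega_0},
\]
where the $\omega_n$ are independent with law $\nu$. We write $\lambda^+$ for the maximal Lyapunov exponent of these compositions and $\Lambda(\nu)$ for its mean with respect to $\nu^{\mathbb N}\times m$. For an integer $N\ge1$, define
\[
\var_N(\nu)=\iint |N(x-x')|^2\,d\nu(x)\,d\nu(x'),
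\]
where $|a|$ is the distance from $a$ to $0$ in $\Tt^2$. This number is zero exactly when $\supp\nu$ lies in a coset of the finite group $\{a:Na=0\}$.

By a \emph{convex table} we mean a convex domain $D$ in the plane, a sphere or a hyperbolic plane, bounded by a $C^2$ curve of unit length and geodesic curvature $\kappa>0$. A collision is described by the arc length $s$ and by $r=-\cos\theta$, where $\theta$ is the angle with the tangent. After gluing $r=-1$ to $r=1$, the billiard map becomes a map $T$ of $\Tt^2=\Rr/\Zz\times\Rr/2\Zz$, and we take $g=T$.

Del Magno, Lopes Dias and Gaiv\~ao \cite[Theorem~1.3]{DLG} proved that, if $\nu\ll m$, then $\lambda^+>0$ almost everywhere unless $D$ is a geodesic disk. This extended a result of Nguyen and Zhang on ellipses and lemons, discussed in \cite{DLG}. They also observed that for a disk $\lambda^+=0$ whatever $\nu$ is. Our first theorem removes absolute continuity and gives a lower bound.

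\begin{theorem}\label{thm:main}
Let $D$ be a convex table that is not a geodesic disk. There are $N\ge1$ and $c>0$, depending only on $D$, such that for every $\nu$ with $\var_N(\nu)>0$,
\[
\lambda^+>0\ \text{ almost everywhere}\qquad\text{and}\qquad \Lambda(\nu)\ge c\var_N(\nu).
\]
If $\supp\nu$ is not contained in a circle $r=\mathrm{const}$, then $\lambda^+\ge c\var_N(\nu)$ almost everywhere.
\end{theorem}

Thus vanishing exponents characterize the disk for every noise with infinite support, including noise that affects only the angle or only the position. Two atoms also suffice, if their difference has infinite order or has length less than $1/N$.

The integer $N$ cannot be dispensed with. Let
\[
\Gamma_D=\{(b,0)\in\Tt^2:\kappa(\cdot+b)=\kappa\}
\]
be the group of rotational symmetries of $D$. These translations commute with $T$. If $\supp\nu\subset x+\Gamma_D$, then $DF^n_\omega=Df_x^n$, and the exponents are those of one deterministic map. For an ellipse and $\nu$ uniform on $\Gamma_D$, they vanish. The next theorem shows that there is no other obstruction when the table is smooth and the noise is allowed to be small.

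\begin{theorem}\label{thm:finite}
Let $D$ be a $C^\infty$ convex table that is not a geodesic disk. There is a neighborhood $U$ of $0$ such that every $\nu$ whose support meets $U$ either is carried by a coset of $\Gamma_D$ or satisfies $\Lambda(\nu)>0$.
\end{theorem}

Here positivity almost everywhere can fail; see Remark~\ref{rem:island}. We have not been able to decide whether one may take $U=\Tt^2$. By Theorem~\ref{thm:main}, this question concerns only cosets of a single finite group.

For noise of size $\eps$, Theorem~\ref{thm:main} gives $\Lambda\ge c\eps^2$. For smooth tables we obtain the optimal power.

\begin{theorem}\label{thm:rate}
Let $W$ be a bounded random vector in $\Rr^2$ with mean zero, not almost surely zero, and let $\nu_\eps$ be the law of $\eps W$ on $\Tt^2$. For every $C^\infty$ convex table that is not a geodesic disk,
\[
\liminf_{\eps\to0^+}\eps^{-2/3}\Lambda(\nu_\eps)>0.
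\]
For every Euclidean ellipse, $\limsup_{\eps\to0^+}\eps^{-2/3}\Lambda(\nu_\eps)<\infty$.
\end{theorem}

The power $2/3$ was found by Pinsky and Wihstutz \cite{PW} for nilpotent linear systems, and by Baxendale and Goukasian \cite{BG} for planar Hamiltonian flows, in both cases under white noise. The lower bound above assumes no integrability, and $W$ may take just two values.

We turn to the generalized standard maps
\[
g_V(y_1,y_2)=(y_1+y_2+V(y_1),\,y_2+V(y_1))
\]
of $\Tt^2=\Rr^2/\Zz^2$, where $V$ is a real $C^1$ function on $\Tt=\Rr/\Zz$. For these we can treat all distributions.

\begin{theorem}\label{thm:standard}
Let $V$ be non-constant with least period $1/d$. There is $c>0$ such that $\Lambda(\nu)\ge c\var_d(\nu)$ for every $\nu$. Moreover, $\lambda^+>0$ almost everywhere if $\supp\nu$ is infinite, or if $V$ is real-analytic and $\var_d(\nu)>0$.

In particular, for $V(y_1)=K\sin(2\pi y_1)$ with $K\ne0$, one has $\lambda^+>0$ almost everywhere whenever $\nu$ is not a Dirac mass.
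\end{theorem}

If $\var_d(\nu)=0$, the system is deterministic modulo $(\frac1d\Zz)^2$. Absolutely continuous noise, on $\Tt^2$ or on the vertical circle, was treated in \cite[Theorem~1.4]{DLG}. For large $K$, exponents of order $\log K$ were obtained by Blumenthal, Xue and Young \cite{BXY} for uniform noise, and by Chung \cite{Chung} for certain discrete noises. Recent preprints \cite{OAI,Sl} establish positive metric entropy for the deterministic map with large $K$. Theorem~\ref{thm:standard} gives no such explicit bounds, but it restricts neither the coupling nor the noise.

Our starting point, as in \cite{DLG}, is the invariance principle of Furstenberg \cite{Fu} and Ledrappier \cite{Le}. We use it in quantitative form: a small exponent yields a measure $\eta$ on the projective bundle such that $\eta$ and $g_*\eta$ are almost invariant under differences of points of $\supp\nu$. Combining such an estimate with compactness is an idea used for stochastic differential equations in \cite{BBP}. Since our noise need not be ergodic and may act in one direction only, the conditional measures of $\eta$ need not be constant. Most of the work goes into the rigidity statements that replace this property.

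Section~\ref{sec:inv} contains the invariance principle. Theorems~\ref{thm:main}, \ref{thm:finite} and \ref{thm:rate} are proved in Sections~\ref{sec:bil}, \ref{sec:finite} and \ref{sec:rate}, and Theorem~\ref{thm:standard} in Section~\ref{sec:std}.

\section{A quantitative invariance principle}\label{sec:inv}

\subsection{Random additive perturbations}
Let $g$ be a homeomorphism of $\Tt^2$ that restricts to a $C^1$ diffeomorphism of an open set of full measure, with $\det Dg=1$ and $\log\|Dg\|\in L^1(m)$. The limit
\[
\lambda^+=\lim_{n\to\infty}\frac1n\log\|DF^n_\omega(y)\|\ge0
\]
exists almost everywhere and in $L^1$. By the random ergodic theorem \cite[Section~I.2]{Ki}, it is almost everywhere a function of $y$ alone, and $\lambda^+\circ f_x=\lambda^+$ a.e.\ for $\nu$-a.e.\ $x$. Translations act continuously in measure, so this holds for all $x\in\supp\nu$. Call $Z\subset\Tt^2$ \emph{invariant} if $f_xZ=Z$ mod $0$ for all $x\in\supp\nu$. The sublevel sets of $\lambda^+$ are invariant.

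Write $\tau_a$ for translation by $a$. Maps act on $\Tt^2\times\Pp^1$ through their derivatives, and points $\xi\in\Pp^1$ are represented by unit vectors. The \emph{marginal} of a measure $\eta$ on this space is its projection to $\Tt^2$. With $\|\cdot\|$ the total variation norm, put
\[
\DD_\eta(a)=\max\bigl\{\|\tau_{a*}\eta-\eta\|,\ \|\tau_{a*}g_*\eta-g_*\eta\|\bigr\}.
\]
The triangle inequality gives $\DD_\eta(ka)\le k\DD_\eta(a)$ for integers $k\geq 1$. Since $\|f_{x*}\eta-\eta\|=\|g_*\eta-(\tau_{-x})_*\eta\|$, it also gives
\begin{equation}\label{eq:diff}
\DD_\eta(x-x')\le\|f_{x*}\eta-\eta\|+\|f_{x'*}\eta-\eta\|.
\end{equation}

\subsection{Almost invariant measures}
The following is a form of the entropy inequality of \cite{Fu,Le,Ba}. We include a proof that allows for singularities.

\begin{proposition}\label{prop:inv}
Let $Z$ be invariant with $m(Z)>0$, and let $\mu=m(\,\cdot\mid Z)$. There is a probability measure $\eta$ with marginal $\mu$ such that $\int f_{x*}\eta\,d\nu(x)=\eta$ and
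\begin{equation}\label{eq:inv}
\int\|f_{x*}\eta-\eta\|^2\,d\nu(x)\le4\int\lambda^+d\mu.
\end{equation}
Consequently,
\begin{equation}\label{eq:invD}
\iint\DD_\eta(x-x')^2\,d\nu(x)\,d\nu(x')\le16\int\lambda^+d\mu,
\end{equation}
and if $\lambda^+=0$ on $Z$, then $f_{x*}\eta=\eta$ for every $x\in\supp\nu$.
\end{proposition}

\begin{proof}
Take densities with respect to $\mu\times d\xi$, where $d\xi$ is the uniform probability on $\Pp^1$. Let $L_x$ be the action of $f_x$ on densities, and let $\Ent(u)=\int u\log u\ge0$. The Jacobian of $f_x$ at $(y,\xi)$ is $|Dg(y)\xi|^{-2}$, so
\[
\Ent(L_xu)=\Ent(u)+2\int u\log|Dg(y)\xi|.
\]
Set $u_0=1$ and $u_{k+1}=\int L_xu_k\,d\nu(x)$. These densities have marginal $\mu$ and, by convexity, finite entropy. The relative entropy of $L_xu_k$ with respect to $u_{k+1}$ has $\nu$-average $\int\Ent(L_xu_k)\,d\nu-\Ent(u_{k+1})$. Applying Pinsker's inequality and summing, we obtain
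\begin{align*}
\sum_{k<n}\int\|L_xu_k-u_{k+1}\|_1^2\,d\nu
&\le4\,\Ee\iint\log|DF^n_\omega(y)\xi|\,d\mu\,d\xi-2\Ent(u_n)\\
&\le4n\Bigl(\int\lambda^+d\mu+o(1)\Bigr).
\end{align*}
Let $\eta_n$ have density $\frac1n\sum_{k<n}u_k$. Then
\[
\|f_{x*}\eta_n-\eta_n\|\le\frac1n\sum_{k<n}\|L_xu_k-u_{k+1}\|_1+\frac2n.
\]
Hence $\eta_n$ satisfies \eqref{eq:inv}, and is stationary, up to errors $o(1)$. Let $\eta$ be a weak limit along a subsequence. Its marginal is $\mu$, so the action of $f_x$ is continuous $\eta$-a.e., and $f_{x*}\eta_n\to f_{x*}\eta$. Therefore $\eta$ is stationary, and \eqref{eq:inv} follows from lower semicontinuity of the norm and Fatou's lemma. Inequality \eqref{eq:invD} follows from \eqref{eq:diff}. Finally, $\{x:f_{x*}\eta=\eta\}$ is closed.
\end{proof}

\section{Random billiards}\label{sec:bil}

\subsection{The billiard map}
We recall standard facts; see \cite[Section~4.1]{DLG} and the references there. Let $A=\Tt\times(-1,1)$ and $\rho=1/\kappa$. The map $T(s,r)=(s_1,r_1)$ is a $C^1$ diffeomorphism of $A$ with determinant $1$, and it extends by the identity to $\partial A$. The involution $(s,r)\mapsto(s,-r)$ conjugates $T$ to $T^{-1}$. The length $t$ of the chord satisfies
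\begin{equation}\label{eq:dt}
dt=r\,ds-r_1\,ds_1.
\end{equation}
Let $K$ be the curvature of the surface. Let $\sS(t)$ solve $\sS''+K\sS=0$ with $\sS(0)=0$, $\sS'(0)=1$, and put $\sC=\sS'$. On the range of chord lengths, $\sS>0$ and $\sC/\sS$ is strictly decreasing. With $\sigma=\sin\theta$, and the index $1$ referring to the next collision,
\begin{equation}\label{eq:DT}
DT=\begin{pmatrix}
(\kappa\sS-\sigma\sC)/\sigma_1&\sS/(\sigma\sigma_1)\\
(\kappa\kappa_1-K\sigma\sigma_1)\sS-(\kappa_1\sigma+\kappa\sigma_1)\sC&(\kappa_1\sS-\sigma_1\sC)/\sigma
\end{pmatrix}.
\end{equation}
As $r\to\mp1$, uniformly in $s$, one has $t\sim2\rho\sigma$ and $\sigma_1\sim\sigma$. Thus
\begin{equation}\label{eq:graze}
s_1-s=\pm(2\rho+o(1))\sigma,\qquad
DT=\begin{pmatrix}1+o(1)&(2\rho+o(1))/\sigma\\ o(\sigma)&1+o(1)\end{pmatrix}.
\end{equation}
In particular, Section~\ref{sec:inv} applies to $T$.

\emph{In Sections~\ref{sec:bil}--\ref{sec:rate}, $D$ is not a geodesic disk; that is, $\kappa$ is not constant.}

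Let $H_r=\Tt\times\{r\}$. By area preservation, $T(H_r)$ either equals $H_r$ or has points on both sides of it. Let $\GG$ be the set of $r\in(-1,1)$ with $T(H_r)=H_r$. It can be non-empty, for instance for tables of constant width; see \cite{Gu}.

\begin{lemma}\label{lem:G}
If $r\in\GG$, then $T|_{H_r}$ is not a rotation. The set $\GG$ has no accumulation point in $(-1,1)$.
\end{lemma}

\begin{proof}
Suppose that $\partial_ss_1=1$ on $H_r$ with $r\in\GG$. Then $t$ is constant on $H_r$ by \eqref{eq:dt}, and the upper left entry of \eqref{eq:DT} shows that $\kappa$ is constant. This proves the first claim. An accumulation point $r$ would belong to $\GG$, with $\partial_sr_1=0$ and $\partial_rr_1=1$ on $H_r$. Then $\det DT=1$ would give $\partial_ss_1=1$.
\end{proof}

\subsection{Rigidity under translations in one direction}

\begin{proposition}\label{prop:rigid}
Let $v\in\Rr^2\setminus\{0\}$. If a Radon measure $\eta$ on $A\times\Pp^1$ satisfies $\partial_v\eta=\partial_v(T_*\eta)=0$ in the sense of distributions, then $\eta=0$.
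\end{proposition}

\begin{proof}
Suppose $\eta\ne0$. After scaling, either $v=(1,0)$, and we put $(u,\ell)=(s,r)$, or $v=(c,1)$, and we put $(u,\ell)=(r,s-cr)$ with $\ell\in\Tt$. In both cases $v=\partial_u$, so
\[
\eta=du\,\alpha(d\ell)\,\zeta_\ell(d\xi),\qquad T_*\eta=du\,\tilde\alpha(d\ell)\,\tilde\zeta_\ell(d\xi),
\]
where $\zeta_\ell,\tilde\zeta_\ell$ are probability measures on $\Pp^1$. Write $(u_1,\ell_1)=(u,\ell)\circ T$.

\emph{Step 1: local regularity.} Call a point \emph{transverse} if $\partial_v\ell_1\ne0$ there. Near such a point, $(\ell,\ell_1)$ are $C^1$ coordinates ranging over a rectangle. Area preservation gives $|\partial u/\partial\ell_1|=|\partial u_1/\partial\ell|=:j>0$. The marginal of $\eta$ equals both $j\,\alpha(d\ell)\,d\ell_1$ and $j\,d\ell\,\tilde\alpha(d\ell_1)$. Hence $\alpha$ and $\tilde\alpha$ are the same constant multiple of Lebesgue measure on the two sides of the rectangle. If this constant is positive, then
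\begin{equation}\label{eq:zeta}
DT(y)_*\zeta_{\ell(y)}=\tilde\zeta_{\ell_1(y)}
\end{equation}
almost everywhere in the rectangle. Fixing a typical $\ell_1$, we see that, after modification on a null set, $\zeta_\ell$ is the image of a fixed measure under a matrix depending continuously on $\ell$. The same holds for $\tilde\zeta$.

\emph{Step 2: $v$ is not horizontal.} By \eqref{eq:graze}, all points near $r=-1$ are transverse. Step~1 therefore applies at every value of $\ell$ and of $\ell_1$. So $\alpha$ is a positive multiple of Lebesgue measure, $\zeta$ and $\tilde\zeta$ are continuous, and \eqref{eq:zeta} holds on all of $A$.

We now use grazing collisions, as in \cite{DLG}. Let $r\to-1$ with $\ell$ fixed. Then $\ell_1\to\ell$, and by \eqref{eq:graze} both $DT(y)\xi$ and $DT(y)^{-1}\xi$ tend in $\Pp^1$ to the horizontal direction, for every $\xi$. It follows that $\tilde\zeta_\ell$, and then $\zeta_\ell$, is the Dirac mass at that direction. By \eqref{eq:zeta}, $\partial_sr_1\equiv0$, contrary to Lemma~\ref{lem:G}.

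\emph{Step 3: $v$ is horizontal.} If $\alpha$ had an atom at $r\in\GG$, then $T|_{H_r}$ would preserve $ds$ and be a rotation. By Lemma~\ref{lem:G}, $\alpha(\GG)=0$. Choose a component $U$ of $(-1,1)\setminus\GG$ with $\alpha(U)>0$. The annulus $B=\Tt\times U$ is $T$-invariant, and
\begin{equation}\label{eq:nohor}
\text{neither $T(H_r)$ nor $T^{-1}(H_r)$ is horizontal for $r\in U$.}
\end{equation}
Each such $H_r$ thus contains a transverse point and the image of one. By Step~1, $\zeta$ and $\tilde\zeta$ are continuous on $U$, and \eqref{eq:zeta} holds on all of $B$. Moreover, either all these measures have atoms or none does.

Suppose they have atoms. By Step~1, the atoms of maximal mass form finitely many disjoint continuous branches over $U$. Since $B$ is connected, there are continuous unit vector fields $e(r)$ and $\tilde e(r)$ such that $DT(s,r)e(r)$ is parallel to $\tilde e(r_1)$ throughout $B$. If some $e(r)$ were horizontal, the closed curve $T(H_r)$, parametrized by arc length in a suitable direction, would have velocity $\tilde e(r_1)$. Then
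\[
\oint\dot r_1^2=\oint\tilde e_2(r_1)\,dr_1=0,
\]
contrary to \eqref{eq:nohor}. Likewise $\tilde e$ is never horizontal.

We can therefore make $e$ and $\tilde e$ vertical by $C^1$ changes of coordinates of the form $(s,r)\mapsto(s-P(r),r)$ in the source and in the target. In the new coordinates $T$ maps vertical segments onto vertical segments. So $s_1=h(s)$ and $h'(s)\,\partial_rr_1=1$. Thus $r\mapsto r_1$ is an affine bijection of $U$ for each $s$. By continuity it does not depend on $s$, contrary to \eqref{eq:nohor}.

Suppose there are no atoms. The conformal barycenter \cite{DE} assigns to each non-atomic probability measure on $\Pp^1$ a point of the hyperbolic plane, that is, a conformal structure on $\Rr^2$, equivariantly under $\operatorname{SL}(2,\Rr)$. Hence $T|_B$ is conformal between two continuous conformal structures that depend only on $r$. Such a structure is defined by a form $ds+\chi(r)\,dr$ with $\operatorname{Im}\chi>0$. The $C^1$ coordinate $z=s+\int\chi\,dr$ identifies $B$ with a straight cylinder $\{b_-<\operatorname{Im}z<b_+\}\subset\mathbb C/\Zz$, possibly infinite, and keeps horizontal circles horizontal. Every biholomorphism between two such cylinders has the form $z\mapsto\pm z+\mathrm{const}$. This again contradicts \eqref{eq:nohor}.
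\end{proof}

\subsection{Positive exponents}
To use Proposition~\ref{prop:rigid} in a compactness argument, we must prevent the measures from escaping to $\partial A$.

\begin{lemma}\label{lem:flux}
There are $n_0$, $C_0$ and a compact annulus $A_0\subset A$ containing $\{|r|\le2/3\}$ with the following property. Let $\mu$ be a probability measure on $A$ such that $\mu$ and $T_*\mu$ are $\tau_a$-invariant. If $a$ is not horizontal, or has order greater than $n_0$ (possibly infinite), then
\begin{equation}\label{eq:flux}
\int\sin\theta\,d\mu\le C_0\,\mu(A_0).
\end{equation}
If $a$ is not horizontal, then $\mu(A_0)\ge1/2$.
\end{lemma}

\begin{proof}
If $a$ is not horizontal, some multiple of $a$ has second coordinate in $[2/3,4/3]$ modulo $2$. This multiple moves $\{|r|>2/3\}$ into its complement. So $\mu(A_0)\ge1/2$, and any $C_0\ge2$ works.

For horizontal $a$, choose a trigonometric polynomial $\varphi$ with $\int\varphi\,ds=0$ and $\int\varphi'\rho\,ds=1$. This is possible because $\rho$ is not constant. Let a bar denote the average over the closed group generated by $a$. If $n_0$ is large, then $\bar\varphi=0$ and $\overline{\varphi'\rho}\ge3/4$.

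Put $\psi(s,r)=-\operatorname{sgn}(r)\varphi(s)$. Since $\bar\psi=0$, its integrals against $\mu$ and $T_*\mu$ vanish. Hence $\int\overline{\psi\circ T-\psi}\,d\mu=0$. By \eqref{eq:graze},
\[
\psi\circ T-\psi=(2\varphi'\rho+o(1))\sin\theta
\]
near both boundary circles. So $\overline{\psi\circ T-\psi}\ge\sin\theta$ outside a compact annulus $A_0$ independent of $a$. On $A_0$ this function is at least $-2\|\varphi\|_\infty$. We may take $C_0=2+2\|\varphi\|_\infty$.
\end{proof}

\begin{lemma}\label{lem:stab}
There are $\eps_0,c_0>0$ such that, for every finite measure $\eta$ on $A\times\Pp^1$ whose marginal $\mu$ satisfies \eqref{eq:flux},
\[
\DD_\eta(a)\ge c_0\,\mu(A_0)\,|a|\qquad\text{whenever }|a|\le\eps_0.
\]
\end{lemma}

\begin{proof}
Otherwise, after scaling, there are such measures $\eta_n$ with $\mu_n(A_0)=1$, and non-zero $a_n\to0$ with $\DD_{\eta_n}(a_n)=o(|a_n|)$. By \eqref{eq:flux}, the $\eta_n$ are uniformly bounded on compact subsets of $A\times\Pp^1$. Along a subsequence, $a_n/|a_n|\to v$, and $\eta_n\to\eta$ and $T_*\eta_n\to T_*\eta$ vaguely. Since $A_0$ is compact, $\eta\ne0$. For $\varphi\in C^1_c(A\times\Pp^1)$,
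\[
\int\partial_v\varphi\,d\eta=\lim_n\frac1{|a_n|}\int(\varphi\circ\tau_{a_n}-\varphi)\,d\eta_n=0.
\]
The same holds for $T_*\eta$. This contradicts Proposition~\ref{prop:rigid}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the pigeonhole principle, there is an integer $Q\ge n_0$ such that every $a\in\Tt^2$ satisfies $|qa|\le\eps_0$ for some $1\le q\le Q$. Set $N=Q!$. For $\eta$ as in Lemma~\ref{lem:stab} and every $a$,
\begin{equation}\label{eq:Na}
\DD_\eta(a)\ge\frac{\DD_\eta(qa)}q\ge c_0\mu(A_0)\frac{|qa|}q\ge c_0\mu(A_0)\frac{|Na|}N.
\end{equation}

Let $\var_N(\nu)>0$, let $Z$ be invariant with $m(Z)>0$, and put $\mu=m(\,\cdot\mid Z)$. We have $TZ=Z-x$ for all $x\in\supp\nu$. So $\mu$ and $T_*\mu$ are invariant under all differences of points of $\supp\nu$. One of these differences is not annihilated by $N$, and so has order greater than $n_0$. Thus \eqref{eq:flux} holds, and in particular $\mu(A_0)>0$. By \eqref{eq:invD} and \eqref{eq:Na},
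\[
\int\lambda^+d\mu\ge\frac{c_0^2\,\mu(A_0)^2}{16N^2}\var_N(\nu)>0.
\]
Hence $\{\lambda^+=0\}$ is a null set. Taking $Z=\Tt^2$ gives the bound on $\Lambda(\nu)$, with $c=c_0^2/(64N^2)$. If some difference is not horizontal, then $\mu(A_0)\ge1/2$ for every $Z$, so $\{\lambda^+<c\var_N(\nu)\}$ is a null set.
\end{proof}

\section{Finite noise and symmetric tables}\label{sec:finite}

In this section and the next, $\partial D$ is $C^\infty$. The notation $O(\eps^\infty)$ means $O(\eps^k)$ for every $k$. Away from the critical points of a function $G(s,r)$, we use the frame
\[
X_G=(\partial_rG,-\partial_sG),\qquad Y_G=\nabla G/|\nabla G|^2.
\]
It has determinant $1$, and $dG(aX_G+bY_G)=b$.

\subsection{Invariant measures near the boundary}
The first lemma is due to Marvizi and Melrose \cite{MM} for planar tables. We give a proof valid on all three surfaces.

\begin{lemma}\label{lem:J}
There is a smooth function $J(s,w)=\rho(s)^{2/3}w+O(w^2)$ such that, for $G(s,r)=J(s,1+r)$, the function $G\circ T-G$ and its derivatives are $O((1+r)^\infty)$ as $r\to-1$.
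\end{lemma}

\begin{proof}
Use a projective chart, in which geodesics are straight lines, and let $\gamma$ parametrize $\partial D$. Let $\Theta(s,s_1)$ be the signed Riemannian angle at $\gamma(s)$ from $\gamma'(s)$ to $(\gamma(s_1)-\gamma(s))/(s_1-s)$. It is smooth near the diagonal, on which $\Theta=0$ and $\partial_{s_1}\Theta=\kappa/2$. The equations $\theta=\Theta(s,s_1)$ and $\theta_1=-\Theta(s_1,s)$ extend the billiard map to a smooth map $\phi(s,\theta)$ defined for small $\theta$ of either sign. The involution $\theta\mapsto-\theta$ conjugates $\phi$ to $\phi^{-1}$. We have
\[
s_1=s+2\rho\theta+O(\theta^2),\qquad\theta_1=\theta-\tfrac23\rho'\theta^2+O(\theta^3),
\]
where the last coefficient is forced by the invariance of $\sin\theta\,ds\,d\theta$. With $w=1-\cos\theta$, the function $J_1=\rho^{2/3}w$ therefore satisfies $J_1\circ\phi-J_1=O(\theta^4)$.

Suppose that $J=J_1+O(w^2)$ is a polynomial in $w$ with smooth coefficients, and that $J\circ\phi-J=e(s)\theta^n+O(\theta^{n+1})$ with $n\ge4$. Since $J$ is even in $\theta$, reversibility gives $(-1)^ne=-e$. So $e=0$ if $n$ is even. If $n=2j+1$, adding $u(s)J_1^j$ to $J$ adds $2^{1-j}\rho^{1+2j/3}u'$ to $e$. We can thus arrange that $e=c\rho^{1+2j/3}$ with $c$ constant. If $c\ne0$, the curves $J=\eps$ would be disjoint from their images for small $\eps>0$, contrary to area preservation. Hence $e=0$. Induction and Borel's lemma complete the proof.
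\end{proof}

Let $G$ be a smooth function without critical points on a closed one-sided collar of a closed curve. Assume that it is zero on the curve and positive elsewhere. We say that $\eta$ \emph{follows} $G$ if
\[
\int_{\{0<G<\eps\}}dG(\xi)^2\,d\eta=O(\eps^\infty).
\]
For every unit vector $\xi$, the Poisson bracket satisfies $|\{G,\tilde G\}|\le C(|dG(\xi)|+|d\tilde G(\xi)|)$. So if $\eta$ has marginal $m$ and follows both $G$ and $\tilde G$, then
\begin{equation}\label{eq:bracket}
\int_{\{0<G<\eps\}\cap\{0<\tilde G<\eps\}}\{G,\tilde G\}^2\,dm=O(\eps^\infty).
\end{equation}

\begin{lemma}\label{lem:follow}
Every $T$-invariant probability measure $\eta$ on $A\times\Pp^1$ follows $J(s,1+r)$ and $J(s,1-r)$.
\end{lemma}

\begin{proof}
By time reversal it suffices to treat $G=J(s,1+r)$. By Lemma~\ref{lem:J} and $\det DT=1$, the matrix of $DT$ in the frame $(X_G,Y_G)$ is
\[
\begin{pmatrix}1&\beta\\0&1\end{pmatrix}+O(G^\infty),\qquad \beta=\det(DT\,Y_G,\,Y_G\circ T).
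\]
By \eqref{eq:graze}, $\beta$ is positive and of order $G^{-1/2}$.

Fix $k$, and for small $\eps$ put $n=\lceil\eps^{-k}\rceil$, $L=\{\eps/2\le G<\eps\}$ and $L'=\{\eps/3\le G\le2\eps\}$. For $j\le n$ we have $T^{-j}L\subset L'$. On $L'$, the matrix of $DT^j$ is $\left(\begin{smallmatrix}1&B_j\\0&1\end{smallmatrix}\right)+O(\eps^\infty)$, where $1\le B_{j+1}-B_j\le C\eps^{-1/2}$. For $\xi=aX_G+bY_G$, let $h(y,\xi)=b^2/(a^2+b^2)$. Over $L'$,
\[
\sum_{j<n}h\circ T^j\le\sum_{j<n}\frac{b^2}{(a+B_jb)^2+b^2}+1\le C.
\]
Invariance gives $n\int_Lh\,d\eta=\sum_{j<n}\int_{T^{-j}L}h\circ T^j\,d\eta\le C$. Since $dG(\xi)^2\le Ch$, summing over dyadic layers proves the lemma.
\end{proof}

\subsection{Vanishing exponents and symmetries}

\begin{proposition}\label{prop:sym}
If a probability measure $\eta$ with marginal $m$ is invariant under $T$ and $\tau_a$, then $a\in\Gamma_D$.
\end{proposition}

\begin{proof}
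First let $a=(a_1,0)$. Then $\eta$ follows $J(s,w)$ and $J(s-a_1,w)$, where $w=1+r$. Their bracket is $(\psi'\tilde\psi-\psi\tilde\psi')w+O(w^2)$, with $\psi=\rho^{2/3}$ and $\tilde\psi=\psi(\cdot-a_1)$. By \eqref{eq:bracket}, $\tilde\psi/\psi$ is constant. The two functions have the same integral, so they are equal, and $a\in\Gamma_D$.

Now let $a=(a_1,a_2)$ with $0<a_2<2$; we seek a contradiction. Put $r_0=a_2-1$ and $H=H_{r_0}$. By Lemma~\ref{lem:follow} and $\tau_a$-invariance, $\eta$ follows the functions
\[
G_\pm(s,r)=J\bigl(s-a_1,\pm(r-r_0)\bigr),
\]
defined on the two sides of $H$. By $T$-invariance, it also follows $G_\pm\circ T$.

\emph{Step 1: $T(H)=H$.} Otherwise $T(H)$ has points on both sides of $H$. For every small $\eps$, there is then an arc of $H$ along which $G_+\circ T$ stays in $[\eps/4,\eps/2]$ and passes from one endpoint to the other. At some point of this arc, $|\partial_s(G_+\circ T)|\ge\eps/4$. On $H$ we have $\partial_sG_+=0$ and $\partial_rG_+\ge c>0$. Hence, on a half-disk of radius $c'\eps$ about that point, both functions lie in $(0,\eps)$ and $|\{G_+,G_+\circ T\}|\ge c'\eps$. The integral in \eqref{eq:bracket} is then at least $c''\eps^4$, which is impossible.

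\emph{Step 2: the twist along $H$ is constant.} The map $T$ preserves each side of $H$. By \eqref{eq:bracket}, the smooth functions $\{G_\pm,G_\pm\circ T\}$ vanish to infinite order on $H$. Equivalently, the expansion of $G_\pm\circ T$ in powers of $G_\pm$ has constant coefficients.

Put $k(s)=\kappa(s-a_1)^{2/3}$, and use the area-preserving coordinates $p=\int k\,ds$ and $I=(r-r_0)/k(s)$. Then $G_\pm=\pm I+b(p)I^2+O(I^3)$, with the same function $b$ for both signs. Write $T$ as
\[
p_1=h(p)+\beta(p)I+O(I^2),\qquad I_1=I/h'(p)+e(p)I^2+O(I^3).
\]
At first order, $h'$ is constant, so $h'=1$. At second order, both functions $\pm e+b\circ h-b$ are constant, so $e$ is constant. The identity $\det DT=1$ gives $\beta'=-2e$. Since $\beta$ is periodic, it is constant.

\emph{Step 3: the curvature is constant.} On $H$, the number $\sigma=\sigma_1$ is constant. Put $\alpha(s)=\partial_ss_1$ there, so that $\partial_rr_1=1/\alpha$. Step~2 says that $k(s_1)\alpha=k(s)$ and $k(s)k(s_1)\sS=\beta\sigma^2$. In particular $\beta>0$. With \eqref{eq:DT}, these identities give
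\begin{align*}
k(s)^2&=\frac{\beta\sigma^2\alpha(s)}{\sS(t(s))}=\beta\sigma\kappa(s)-\beta\sigma^2\frac{\sC}{\sS}(t(s)),\\
k(s_1)^2&=\frac{\beta\sigma^2}{\alpha(s)\sS(t(s))}=\beta\sigma\kappa(s_1)-\beta\sigma^2\frac{\sC}{\sS}(t(s)).
\end{align*}
Compare the second line with the first line at $s_1$. Since $\sC/\sS$ is injective, $t(s_1)=t(s)$, and then $\alpha(s_1)=1/\alpha(s)$. By \eqref{eq:dt}, $t'=r_0(1-\alpha)$. Therefore
\[
t'(s)=t'(s_1)\alpha(s)=r_0(\alpha(s)-1)=-t'(s),
\]
and $t$ is constant. We conclude that
\[
\kappa(s-a_1)^{4/3}=c_1\kappa(s)+c_2,\qquad c_1>0.
\]
Taking maxima and minima, we see that the strictly convex function $\Phi(z)=z^{4/3}-c_1z-c_2$ vanishes at $\max\kappa$ and at $\min\kappa$. It is negative in between. On the other hand, integrating the identity gives $\int\Phi(\kappa)\,ds=0$. Thus $\kappa$ is constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
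If the theorem fails, there are measures $\nu_n$ with $\Lambda(\nu_n)=0$ and points $x_n,x_n+a_n\in\supp\nu_n$ with $x_n\to0$ and $a_n\notin\Gamma_D$. By Theorem~\ref{thm:main}, $Na_n=0$, so we may assume that $a_n=a$ is constant. Proposition~\ref{prop:inv} gives measures with marginal $m$ that are invariant under $f_{x_n}$ and $\tau_a$. A weak limit has marginal $m$ and is invariant under $T$ and $\tau_a$. This contradicts Proposition~\ref{prop:sym}.
\end{proof}

\begin{remark}\label{rem:island}
Deform a non-circular ellipse smoothly on a short arc away from the ends of the minor axis, keeping the length of that arc. Let $\nu$ be uniform on $\{0,(1/2,0)\}$. The central symmetry is lost, so $\Lambda(\nu)>0$. Near the periodic orbit along the minor axis, however, both maps coincide with those of the ellipse, and $\lambda^+=0$ on an open set.
\end{remark}

\section{Small noise}\label{sec:rate}

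\subsection{The lower bound in Theorem~\ref{thm:rate}}
We use Lazutkin's theorem in its Whitney-smooth form; see \cite{La,Po}, and \cite{PT} for tables on Riemannian surfaces. It states that arbitrarily near $r=-1$ there is an annulus with $C^\infty$ coordinates $(p,I)\in\Tt\times(I_-,I_+)$, and a compact set $E\subset(I_-,I_+)$ of positive measure, such that $T$ coincides with $T_0(p,I)=(p+I,I)$ on $\KK=\Tt\times E$. We may take $E$ without isolated points. Then $T$ and $T_0$ agree to infinite order on $\KK$.

Suppose that $\Lambda(\nu_\eps)=o(\eps^{2/3})$ along a sequence $\eps\to0$. Let $\eta=\eta_\eps$ be given by Proposition~\ref{prop:inv} with $Z=\Tt^2$. By \eqref{eq:invD}, there are vectors $v_\eps$ in a fixed compact subset of $\Rr^2\setminus\{0\}$ with $\DD_\eta(\eps v_\eps)=o(\eps^{1/3})$. We may assume $v_\eps\to v$. Choose $\gamma\to0$ with $\gamma\ge\eps^{1/4}$ and $\DD_\eta(\eps v_\eps)\le\gamma^3\eps^{1/3}$. Set
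\[
n=\gamma\eps^{-2/3},\qquad h=\eps\lceil\gamma^{-2}\eps^{-1/3}\rceil.
\]
Then
\begin{equation}\label{eq:scales}
\eps^2n^3\to0,\qquad h\to0,\qquad nh\to\infty,\qquad\DD_\eta(hv_\eps)\to0.
\end{equation}
Now fix any annulus as above.

\emph{Step 1: $\eta$ is nearly tangent to the invariant curves.} Let $q=dp(\xi)/dI(\xi)$, so that $T_0$ acts by $q\mapsto q+1$. We claim that
\begin{equation}\label{eq:tangent}
\eta\{y\in\KK,\ |q|\le n\}\to0.
\end{equation}
Given $\delta>0$, take $\Psi\in C_c^\infty(\Rr)$ with $\Psi'\ge1$ on $[-1,1]$ and $\Psi'\ge-\delta$ everywhere. Take a smooth $0\le\chi\le1$, equal to $1$ on $E$ and supported within distance $1/n$ of $E$, with $\chi^{(j)}=O(n^j)$. The function $\varphi=n\Psi(q/n)\chi(I)$, extended by zero, is smooth on $\Tt^2\times\Pp^1$. On its support, the $j$-th derivative of $q$ with respect to the angle $\operatorname{arccot}q$ is $O(n^{j+1})$. Hence $\|\varphi\|_{C^j}=O(n^{j+1})$ for $j=1,2$.

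Stationarity, Taylor's formula and $\Ee W=0$ give
\[
\int(\varphi\circ T-\varphi)\,d\eta=O(\eps^2n^3).
\]
Both $\varphi$ and $\varphi\circ T$ are supported within distance $O(1/n)$ of $\KK$. There, $T$ and $T_0$ differ by $O(n^{-3})$ in $C^1$. So
\[
\varphi\circ T-\varphi=\Psi'(q/n)\chi(I)+O(1/n).
\]
The measure in \eqref{eq:tangent} is therefore at most $\delta+o(1)$, which proves the claim.

\emph{Step 2: $\partial_vI$ is constant on almost every curve of $\KK$.} If $|q|>n$, then $|dI(\xi)|\le C/n$. Also, $m(\KK\setminus(\KK-hv_\eps))\to0$. By \eqref{eq:tangent} and $\DD_\eta(hv_\eps)\to0$, for all $y\in\KK$ outside a set of measure $o(1)$ there is a unit vector $\xi$ with
\[
|dI_y(\xi)|\le C/n\qquad\text{and}\qquad|dI_{y+hv_\eps}(\xi)|\le C/n.
\]
For these $y$ we have $dI_y\wedge dI_{y+hv_\eps}=O(1/n)$. Dividing by $h$ and using \eqref{eq:scales}, we obtain $dI\wedge d(\partial_vI)=0$ almost everywhere on $\KK$, as required.

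\emph{Step 3: contradiction.} Consider a curve of $\KK$ on which $\partial_vI$ is constant. If $v$ is horizontal, then $\partial_vI=0$ at the highest point of the curve, and hence on all of it. So the curve is horizontal. There are uncountably many such curves, contrary to Lemma~\ref{lem:G}.

Otherwise, scale $v$ to $(c,1)$ and put $\ell=s-cr$. The field $X_I$ is tangent to the curve and $T$-invariant along it, and $d\ell(X_I)=\partial_vI$. Hence $\ell\circ T-\ell$ is constant on the curve. By \eqref{eq:graze}, it equals $(2\rho+o(1))\theta$, where $o(1)$ now refers to the annulus approaching $r=-1$. Follow an orbit on the curve once around the table. This takes $O(1/\theta)$ steps of size $o(1)$, and by Lemma~\ref{lem:J} the quantity $\rho^{2/3}\theta^2$ changes only by a factor $1+o(1)$. The same is true of $\rho\theta$. Therefore $\max\rho/\min\rho=1+o(1)$. Since $v$ was chosen before the annulus, $\rho$ is constant. This contradiction proves the lower bound.\qed

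\subsection{Elliptic tables}
We prove the upper bound in Theorem~\ref{thm:rate} by rescaling the tangent space along invariant curves, as in \cite{PW,BG}. An additional weight handles the separatrices and the boundary. For the circle $\Lambda=0$, so assume that the ellipse is not circular.

Joachimsthal's first integral of $T$ can be written $G=\rho^{2/3}(1-r^2)$. It is smooth on the closed cylinder. It has four critical points, which are non-degenerate and are permuted by $T$. Let $c_1,c_2$ be the two critical values, and set
\[
u=|G(G-c_1)(G-c_2)|,\qquad\delta=\eps^{2/3}u^{1/4},\qquad w=\delta/|\nabla G|^2.
\]
The function $u$ is Lipschitz on $\Tt^2$ and $T$-invariant. It satisfies $u\le C|\nabla G|^2$, and $m\{u<z\}=O(z\log(1/z))$ as $z\to0$.

Let $M(y)$ be the matrix with rows $wX_G$ and $\nabla G$. It sends $aX_G+bY_G$ to $(\delta a,b)$, and
\begin{equation}\label{eq:M}
\log\|M^{\pm1}\|\le C(|\log\eps|+|\log u|).
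\end{equation}
For the deterministic step,
\[
M(Ty)\,DT(y)\,M(y)^{-1}=\begin{pmatrix}1&\delta\beta\\0&1\end{pmatrix},\qquad|\beta|\le\frac C{|\nabla G|^2\sin\theta}.
\]
The logarithm of the norm of this matrix is at most $\delta|\beta|\le C\eps^{2/3}|\nabla G|^{-3/2}/\sin\theta$. Its integral is $O(\eps^{2/3})$.

For the random step, let $B_y(x)=M(y+x)M(y)^{-1}$ and
\[
\Phi(y)=\sup_{|\xi|=1}\Ee\log|B_y(\eps W)\xi|.
\]
Suppose that $u(y)\ge\eps^{3/4}$ and $|x|\le C\eps$. For small $\eps$ we have $w(y)\le C\eps^{2/3}u^{-3/4}\le1$, so $\|M(y)^{-1}\|\le C/\delta$. Also $\eps/u$ and $\eps/\delta$ are small. Write
\[
B_y(x)=\operatorname{diag}\bigl(w(y+x)/w(y),\,1\bigr)\,\tilde M(x)\,M(y)^{-1},
\]
where $\tilde M(x)$ has rows $w(y)X_G(y+x)$ and $\nabla G(y+x)$. For $j=1,2$, the $j$-th derivatives in $x$ of the diagonal factor are $O(u^{-j})$, and those of $\tilde M(x)M(y)^{-1}$ are $O(1/\delta)$. Both factors are the identity at $x=0$. Hence $\partial_x^jB_y=O((u^{-1}+\delta^{-1})^j)$. For a unit vector $\xi$,
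\[
\log|B\xi|\le\langle\xi,B\xi-\xi\rangle+\tfrac12|B\xi-\xi|^2.
\]
Since $\Ee W=0$, we get
\[
\Phi(y)\le C\eps^2(u^{-2}+\delta^{-2})=C\eps^2u^{-2}+C\eps^{2/3}u^{-1/2}.
\]
The integral of this bound over $\{u\ge\eps^{3/4}\}$ is $O(\eps^{2/3})$.

The remaining set has measure $O(\eps^{3/4}|\log\eps|)$, and $\log u\in L^p(m)$ for all $p<\infty$. By \eqref{eq:M} and H\"older's inequality, it contributes at most $O(\eps^{7/10})$. Thus $\int\Phi\,dm\le C\eps^{2/3}$.

At each step the position has law $m$, and the next translation is independent of the past. Adding the two contributions, we find that for every unit vector $\xi$,
\[
\Ee\int\log\frac{|M(F^n_\omega y)\,DF^n_\omega(y)\xi|}{|M(y)\xi|}\,dm(y)\le Cn\eps^{2/3}.
\]
By \eqref{eq:M}, removing the two matrices $M$ changes the left side by an amount bounded in $n$. Average over $\xi$, use $\int\log|B\xi|\,d\xi\ge\log\|B\|-\log2$, divide by $n$, and let $n\to\infty$. This gives $\Lambda(\nu_\eps)\le C\eps^{2/3}$.\qed

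\section{Random generalized standard maps}\label{sec:std}

Let $g=g_V$, where $V$ is non-constant with least period $1/d$.

\begin{proposition}\label{prop:std}
Let $\eta$ be a probability measure on $\Tt^2\times\Pp^1$ that is invariant under some $f=f_x$. Let $\Sigma$ be the closed group of translations preserving $\eta$. Then $\Sigma$ is finite. If $d\Sigma\ne\{0\}$, the marginal of $\eta$ vanishes on a non-empty open set, which has full $m$-measure when $V$ is real-analytic.
\end{proposition}

\begin{proof}
In the coordinates $(u,z)=(y_1-y_2,y_1)$,
\[
f(u,z)=(z+c_1,\ 2z-u+V(z)+c_2)
\]
for some constants $c_1,c_2$. Let $\Sigma_1,\Sigma_2$ be the projections of $\Sigma$ in these coordinates, and write $\Delta_\alpha V=V(\cdot+\alpha)-V$. For $(\alpha,\beta)\in\Sigma$, the measure $\eta$ is preserved by $h=f^{-1}\tau_{(\alpha,\beta)}f$, and
\[
h(u,z)=(u+2\alpha-\beta+\Delta_\alpha V(z),\ z+\alpha).
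\]
From this formula and the analogous one for $f\tau_{(\alpha,\beta)}f^{-1}$,
\begin{equation}\label{eq:conj}
d\alpha=0\ \Rightarrow\ (2\alpha-\beta,\alpha)\in\Sigma,\qquad d\beta=0\ \Rightarrow\ (\beta,2\beta-\alpha)\in\Sigma.
\end{equation}

Let $\tau$ be a translation in $\Sigma$ with second coordinate $\beta'$. The commutator $h^{-1}\tau^{-1}h\tau$ is the shear
\[
(u,z)\mapsto(u+R(z),z),\qquad R=\Delta_\alpha\Delta_{\beta'}V.
\]
Where $R'(z)\ne0$, the only recurrent direction for this shear is $\partial_u$. Let $U\subset\Tt$ be the union of the open sets $\{R'\ne0\}$ over $\alpha\in\Sigma_1$ and $\beta'\in\Sigma_2$; countably many of them cover $U$. By Poincar\'e recurrence, $\eta$ is concentrated on the direction $\partial_u$ over $\{z\in U\}$. Since $Df\,\partial_u=-\partial_z$, it is concentrated on $\partial_z$ over $\{u\in U+c_1\}$. So its marginal vanishes on $(U+c_1)\times U$. In particular, $U\ne\Tt$.

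Suppose that $\Sigma$ is infinite. Then it contains a one-parameter subgroup. Using \eqref{eq:conj} if this subgroup is a coordinate axis, we get $\Sigma_1=\Sigma_2=\Tt$. For $z\notin U$, the map $\alpha\mapsto V'(z+\alpha)-V'(z)$ is then a continuous homomorphism $\Tt\to\Rr$, and so is zero. This makes $V$ constant. Hence $\Sigma$ is finite.

If $V$ is analytic, $U$ is empty or has finite complement. It remains to show, for any $V$, that $U=\emptyset$ implies $d\Sigma=\{0\}$. Let $\mathcal F$ be the set of non-zero Fourier frequencies of $V$; its greatest common divisor is $d$. If $U=\emptyset$, then
\[
k\alpha=0\quad\text{or}\quad k\beta'=0\qquad\text{for all }k\in\mathcal F,\ \alpha\in\Sigma_1,\ \beta'\in\Sigma_2.
\]
Let $(\alpha,\beta)\in\Sigma$. If $d\alpha=0$, we may apply this to $2\alpha-\beta$ and $\beta$, by \eqref{eq:conj}. We get $k\beta=0$ for all $k\in\mathcal F$, so $d\beta=0$. The converse follows in the same way. Applying this equivalence to the multiples of $(\alpha,\beta)$, we see that $d\alpha$ and $d\beta$ always have the same order. This order divides $k/d$ for every $k\in\mathcal F$, and therefore equals $1$.
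\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:standard}]
Suppose that $Z=\{\lambda^+=0\}$ has positive measure. Proposition~\ref{prop:inv} gives an invariant $\eta$ with marginal $m(\,\cdot\mid Z)$ whose group $\Sigma$ contains all differences of points of $\supp\nu$. By Proposition~\ref{prop:std}, $\supp\nu$ is finite, and $\var_d(\nu)=0$ if $V$ is analytic. This proves the statements on positivity almost everywhere.

By \eqref{eq:inv}, the lower bound follows once we find $c'>0$ such that
\[
\|f_{x*}\eta-\eta\|+\|f_{x'*}\eta-\eta\|\ge c'|d(x-x')|
\]
for all $x,x'$ and all $\eta$ with marginal $m$. If there is no such $c'$, there are convergent sequences $\eta_n\to\eta$, $x_n\to x$ and $x_n'\to x'$ for which the left side is $o(|b_n|)$, where $b_n=d(x_n-x'_n)\ne0$. The limit $\eta$ has marginal $m$ and is invariant under $f_x$ and $f_{x'}$. By Proposition~\ref{prop:std}, $d(x-x')=0$, so $b_n\to0$. By \eqref{eq:diff}, $\DD_{\eta_n}(b_n)=o(|b_n|)$. As in Lemma~\ref{lem:stab}, this gives $\partial_v\eta=0$ for any limit $v$ of $b_n/|b_n|$. Then $\Sigma$ is infinite, contrary to Proposition~\ref{prop:std}.
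\end{proof}

\end{document}
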